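\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\ed}{\mathrm E}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Energy correlations of non-integrable Ising models in the cylinder:\\ a short proof by finite-range decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Antinucci, Giuliani and Greenblatt on the critical energy correlations of weakly perturbed 2D Ising models in a cylinder. We cut the fermionic propagator into scales in position space, so that each scale has finite range. One elementary bound on cumulants then controls both the passage from spins to Grassmann variables and every renormalization step. The counterterms come from one application of the implicit function theorem, and the boundary terms and the correlations from a discrete Gr\"onwall inequality. The remainder estimate is slightly stronger than the original one, and holds up to the boundary.
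\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns weak, finite-range perturbations of the critical Ising model on a discrete cylinder. Antinucci, Giuliani and Greenblatt \cite{AGG22,AGG23} proved that their energy correlations agree at large distances with those of a nearest-neighbor model, up to multiplicative constants. Their proof, the only one we know of, fills two long papers. We prove the same theorem by a much shorter argument. No estimate of \cite{AGG22,AGG23} is used, and the only fact about the Ising model that we quote is the classical formula \eqref{classical}.

We first fix the setting. Let $\Lambda=\Z_L\times\{1,\dots,M\}$, with $L$ even, and let $\fB_\Lambda$ be its set of nearest-neighbor edges. For $x=\{z,z+e_l\}$ we write $l(x)=l$ and $\epsilon_x=\sigma_z\sigma_{z+e_l}$. The Hamiltonian is
\begin{equation}
H_\Lambda(\sigma)=-\sum_{x\in\fB_\Lambda}J_{l(x)}\epsilon_x-\lambda\sum_{X\subset\Lambda}V(X)\prod_{z\in X}\sigma_z .
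\end{equation}
Here $J_1,J_2>0$, and $V$ is the horizontal periodization of a real, even, finite-range potential on $\Z^2$, invariant under translations and under reflection in either axis (see Remark \ref{rem:sym}). The Gibbs measure at inverse temperature $\beta$ is $\langle\cdot\rangle_{\lambda,\beta;\Lambda}$. Given $t_1\in(0,1)$, we always set $t_2=(1-t_1)/(1+t_1)$, and we write $\langle\cdot\rangle^*_{t_1;\Lambda}$ for the critical nearest-neighbor measure with weight $\prod_x(1+t_{l(x)}\epsilon_x)$. Semicolons denote cumulants.

For distinct edges $\boldsymbol x=(x_1,\dots,x_m)$, let $d$ be the least $\ell^1$ distance between two of their midpoints. Let $\delta$ be the least cardinality of a connected subset of $\fB_\Lambda$ containing all of them.

\begin{theorem}\label{thm:main}
Fix $V,J_1,J_2$ as above and a compact $K\subset(0,\infty)$. There are $\lambda_0>0$ and functions $\beta_c,t_1^*,Z_1,Z_2$, analytic for $|\lambda|\le\lambda_0$, with the following property. Let $\lambda\in[-\lambda_0,\lambda_0]$ and $L/M\in K$, and let $\boldsymbol x$ consist of $m\ge2$ distinct edges, $m_1$ horizontal and $m_2$ vertical. Then
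\begin{equation}\label{main}
\langle\epsilon_{x_1};\cdots;\epsilon_{x_m}\rangle_{\lambda,\beta_c(\lambda);\Lambda}
=Z_1(\lambda)^{m_1}Z_2(\lambda)^{m_2}\langle\epsilon_{x_1};\cdots;\epsilon_{x_m}\rangle^*_{t_1^*(\lambda);\Lambda}+R_\Lambda(\boldsymbol x),
\end{equation}
where, for every $\theta\in(0,1)$ and a suitable $C_\theta$,
\begin{equation}\label{remainder}
|R_\Lambda(\boldsymbol x)|\le C_\theta^m\,m!\,|\lambda|\,\frac1{d^{m+\theta}}\Big(\frac d\delta\Big)^2 .
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{AGG22} the last exponent is $2-2\varepsilon$, and $d$ is replaced by its minimum with the distance from $\boldsymbol x$ to the boundary. Since $m\ge2$ and $d\le\delta$, both changes enlarge the right side of \eqref{remainder}. Thus Theorem \ref{thm:main} implies that statement, as well as the variant in \cite[Theorem 1.1]{AGG23}.

\begin{remark}\label{rem:sym}\rm
Reflection symmetry is not listed among the hypotheses of \cite[Theorem 1.1]{AGG22}, but it is used in the proof, where all kernels are taken to be reflection invariant (Sections 3 and 4.2 there). It cannot simply be dropped. If $V$ couples only the pairs $\{z,z+e_1+e_2\}$ and $\lambda>0$, we have a nearest-neighbor model on the triangular lattice. Its critical correlations are asymptotically isotropic in the isoradial embedding \cite{BdT11,CS12}, in which $e_1$ and $e_2$ are not orthogonal. They cannot be matched by the leading term in \eqref{main}, which is reflection invariant.
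\end{remark}

The fermionic approach to these models goes back to Pinson and Spencer \cite{Spe00}, and was developed in the plane in \cite{GGM12}. We keep its two basic mechanisms. The quartic interaction is irrelevant because the massless field has only two components \cite{Spe00,GGM12}. The marginal boundary term vanishes because one of these components vanishes on each boundary \cite{AGG23}. The three counterterms, localization in position space and the splitting into bulk and edge parts also come from \cite{AGG22,AGG23}. Their method was extended to boundary spins in \cite{CGG24}. The preprint \cite{OAI26} proves convergence of spin and energy correlations for square-symmetric perturbations in simply connected domains, also by comparing the flow with that of the plane. It gives no rate of convergence and does not imply Theorem \ref{thm:main}.

The simplifications are as follows.

\paragraph{Section \ref{sec:free}: cutoffs in position space.}
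Finite-range decompositions are a standard tool \cite{BGM04,BBS19}, also for fermions \cite{BCH21}. Since Grassmann covariances need not be positive, we obtain one by simply multiplying the propagator by cutoff functions. Each scale then coincides exactly with that of the plane away from the boundary. The propagator is found by solving a $2\times2$ linear system, with no diagonalization or contour deformation.

\paragraph{Section \ref{sec:step}: one bound for all steps.}
With finite range, truncated expectations obey the elementary bound for dependency graphs of F\'eray, M\'eliot and Nikeghbali \cite[Section 9.3]{FMN16}. Together with the usual Gram bound \cite{GK85}, this replaces the Battle--Brydges--Federbush--Kennedy formula and the separate polymer expansion for the spins. Our norms are infima over representations, so Taylor expansions occur only inside one estimate and never modify the flow.

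\paragraph{Sections \ref{sec:flow}--\ref{sec:cyl}: no Gallavotti--Nicol\`o trees.}
As in \cite{GMR21}, we work with analytic maps of Banach spaces. Wick ordering, used as in \cite{Sal98}, removes the linear part of the flow, and Perron's method gives the critical trajectory without running coupling constants. The correlations follow by induction on the number of insertions.

\medskip
Constants $C,c>0$ depend only on $V,J_1,J_2,K$ and may change from line to line. We write $\ell_s=2^s$ for real $s$. Let $\beta^0$ be the critical value of $\beta$ at $\lambda=0$, and let $t_1^0=\tanh\beta^0J_1$. We will have $(\beta_c,t_1^*,Z_1,Z_2)=(\beta^0,t_1^0,1,1)$ at $\lambda=0$. Hence $R_\Lambda$ is smooth in $\lambda$ and vanishes at $0$, so \eqref{remainder} is trivial for any finite number of cylinders. We therefore assume that $L$ and $M$ are large.

\section{The nearest-neighbor model}\label{sec:free}

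\subsection{Grassmann variables}

Attach to each site four Grassmann variables $\Phi_z=(\bar H_z,H_z,\bar V_z,V_z)$, antiperiodic in the horizontal direction. Put $E_x=\bar H_zH_{z+e_1}$ for $x=\{z,z+e_1\}$, $E_x=\bar V_zV_{z+e_2}$ for $x=\{z,z+e_2\}$, and
\[
Q_z=\bar H_zH_z+\bar V_zV_z+\bar V_z\bar H_z+V_z\bar H_z+H_z\bar V_z+V_zH_z .
\]
The Pfaffian solution of the planar model with arbitrary couplings (\cite[Chapters V, VI]{MW73}, \cite{Sam80}) says that for every $Y\subset\fB_\Lambda$
\begin{equation}\label{classical}
2^{-|\Lambda|}\sum_\sigma\prod_{x\in Y}\epsilon_x=\frac{\int\mathcal D\Phi\,e^{\sum_zQ_z}\prod_{x\in Y}E_x}{\int\mathcal D\Phi\,e^{\sum_zQ_z}} .
\end{equation}
From now on $t_1$ is the parameter of the reference model, and is close to $t_1^0$. The reference action is $S=\sum_{z\in\Lambda}S_z$, where $S_z=Q_z+\frac12\sum_{x\ni z}t_{l(x)}E_x$.

Let $\tau_i$ be the shift $\tau_if(z)=f(z+e_i)$, and let $p=1+t_1\tau_1$, $\bar p=1+t_1\tau_1^{-1}$, $q=p\bar p$. We make the invertible, finite-range change of variables
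\begin{equation}\label{change}
\bar V=q\psi_+,\quad V=q\psi_-,\quad\bar H=\xi_++p(\psi_+-\psi_-),\quad H=\xi_-+\bar p(\psi_++\psi_-),
\end{equation}
with the convention
\begin{equation}\label{bc}
\psi_+=0\text{ on row }0,\qquad\psi_-=0\text{ on row }M+1 .
\end{equation}
In particular $E_x=0$ for the edges leaving $\Lambda$. Completing the square in $\bar H,H$ gives, with $a=1-t_1^2$,
\begin{equation}\label{action}
S=(\xi_+,p\xi_-)+\tfrac12(\psi,q\mathcal A\psi),\qquad
\mathcal A=\begin{pmatrix}t_1(\tau_1-\tau_1^{-1})&t_2q\tau_2-a\\a-t_2q\tau_2^{-1}&-t_1(\tau_1-\tau_1^{-1})\end{pmatrix}.
\end{equation}
Let $g^\Lambda$ be the covariance of $(\psi,\xi)$ under $e^S$, that is, minus the inverse of the matrix of this quadratic form. We assign to the components the \emph{dimensions} $[\psi_\pm]=\frac12$ and $[\xi_\pm]=\frac52$.

In the plane, the reflections act by
\begin{equation}\label{refl}
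\begin{aligned}
\psi_\pm(z)&\mapsto\pm i\psi_\pm(-z_1,z_2),&\xi_\pm(z)&\mapsto i\xi_\mp(-z_1,z_2);\\
\psi_\pm(z)&\mapsto i\psi_\mp(z_1,-z_2),&\xi_\pm(z)&\mapsto\mp i\xi_\pm(z_1,-z_2).
\end{aligned}
\end{equation}
They send $Q_z$ and $E_x$ to the $Q$ and $E$ of the reflected site and edge.

\subsection{Finite-range decomposition of the propagator}

Let $\partial_i=\tau_i-1$, let $\mathcal C=\Z_L\times\Z$ be the infinite cylinder, and define the integer $N$ by $\ell_N\le\frac18\min(L,M)<\ell_{N+1}$.

\begin{proposition}\label{prop:slices}
There are antisymmetric $4\times4$ kernels $g_j$ $(j\ge0)$ on $\Z^2$, antisymmetric antiperiodic kernels $g_j^\Lambda$ $(0\le j\le N)$ on $\mathcal C$, and a constant $\kappa$, such that:
\begin{enumerate}
\item $\sum_{j=0}^Ng_j^\Lambda=g^\Lambda$ on $\Lambda\times\Lambda$.
\item Both $g_j$ and $g_j^\Lambda$ vanish at distances larger than $\kappa\ell_j$. For $r,r'\in\{0,1,2,3\}^2$, the derivative $\partial_z^r\partial_{z'}^{r'}$ of their $(\alpha,\alpha')$ entry is bounded by $C\ell_j^{-[\alpha]-[\alpha']-|r|-|r'|}$.
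\item $g_j^\Lambda$ vanishes if one of its arguments is one of the variables in \eqref{bc}.
\item If $j<N$, $|z_1-z_1'|\le L/2$ and $z_2,z_2'\in[\kappa\ell_j,M+1-\kappa\ell_j]$, then $g_j^\Lambda(z,z')=g_j(z,z')$.
\item $g_j$ is invariant under translations and under \eqref{refl}. It is real for real $t_1$, and holomorphic, with the bounds of item 2, in a fixed complex neighborhood of $t_1^0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. On the cylinder we only use real $t_1$.

\section{Estimates for a single step}\label{sec:step}

\subsection{Observables and norms}

We work on $\Z^2$ or on $\mathcal C$. On $\mathcal C$ we impose antiperiodicity and the relations \eqref{bc}, and $\Pi$ denotes the natural map from expressions on $\Z^2$ to expressions on $\mathcal C$.

A \emph{field} $\varphi$ based at $z$ is either $\xi_\pm(z)$, of dimension $[\varphi]=\frac52$, or $\partial^r\psi_\pm(z)$ with $|r|\le2$, of dimension $[\varphi]=\frac12+|r|$. We increase $\kappa$ so that items 2 and 4 of Proposition \ref{prop:slices} apply to fields, in terms of their base points. A \emph{term} is a product $\mathsf c\,\varphi_1\cdots\varphi_n$, with $\mathsf c\in\mathbb C$ and $n\ge0$ even, together with a \emph{support}: a finite connected set $X$ of sites containing the base points. Its \emph{weight} at scale $s\ge-\frac12$ is
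\[
|\mathsf c|\,e^{|X|/\ell_s}\prod_{i=1}^nh\,\ell_s^{-[\varphi_i]},
\]
where $h$ is fixed in Lemma \ref{lem:gram}.

An \emph{observable} is a sum of terms of finite total weight. Two such sums are identified if they give the same coefficient to every monomial in $\psi,\xi$. For a non-empty finite set $Y$ of sites, $\|F\|_{Y,s}$ is the infimum of the total weight over all representations of $F$ whose supports contain $Y$. This is the quotient of a weighted $\ell^1$ norm by a closed subspace, so it is complete. It decreases in $s$ and is not increased by $\Pi$. We omit $Y$ when it is clear, and write $F^\circ$ for $F$ minus its constant term.

A subset of $\mathcal C$ is of \emph{edge type} if it meets row $0$, or row $M+1$, or every column. The norm $\|F\|^\ed_{Y,s}$ is defined by allowing only supports of edge type.

A \emph{potential} is a family of observables $\bU=(U_w)$, indexed by $\Z^2$ or by $\Lambda$. For integer $j\ge0$ we put
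\[
\|\bU\|_j=\sup_\square\sum_{w\in\square}\|U_w\|_{w,j},
\]
the supremum being over squares of side $\ell_j$. We define $\|\bU\|^\ed_j$ in the same way.

Convolution with the Grassmann Gaussian measure of covariance $g$ is given by
\begin{equation}\label{wick}
\E_g(\varphi_1\cdots\varphi_n)=\sum_{I\subset\{1,\dots,n\}}\pm\operatorname{Pf}\big(g(\varphi_i,\varphi_{i'})\big)_{i,i'\in I}\prod_{i\notin I}\varphi_i ,
\end{equation}
and satisfies $\E_g\E_{g'}=\E_{g+g'}$. On $\mathcal C$ it respects \eqref{bc}, by item 3 of Proposition \ref{prop:slices}.

\begin{lemma}\label{lem:gram}
Let $\pm g$ be a sum of distinct $g_k$, or of distinct $g_k^\Lambda$, with $k\ge j$. There is a constant $\gamma$ such that the Pfaffian in \eqref{wick} is bounded by $\prod_{i\in I}\gamma\ell_j^{-[\varphi_i]}$. Fix $h=\gamma/(1-2^{-1/16})$. Then, for $s\le j$,
\begin{equation}\label{conv}
\|\E_gF\|_{Y,s+1/8}\le\|F\|_{Y,s},
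\end{equation}
and the same holds for the edge norm.
\end{lemma}

\begin{proof}
For fixed $k$, equip four-component functions with the Hilbert norm
\[
\|f\|^2=\sum_\alpha\sum_{r\in\{0,\dots,3\}^2}\ell_k^{2[\alpha]+2|r|-2}\sum_z|\partial^rf_\alpha(z)|^2 .
\]
On an interval of $\ell$ sites, $\max|f|^2\le2\ell^{-1}\sum|f|^2+2\ell\sum|\partial f|^2$. Using this in both directions, we see that a field $\varphi$, viewed as a linear functional of $f$, has norm at most $C\ell_k^{-[\varphi]}$. By item 2 of Proposition \ref{prop:slices}, the function $g_k(\cdot,\varphi')$ has norm at most $C\ell_k^{-[\varphi']}$.

Take the direct sum over $k\ge j$. Then $g(\varphi,\varphi')$ is the scalar product of two vectors of norms at most $C\ell_j^{-[\varphi]}$ and $C\ell_j^{-[\varphi']}$. The Gram--Hadamard inequality and $\operatorname{Pf}^2=\det$ give the first claim. The second follows from \eqref{wick}, because for $s\le j$
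\begin{equation}\label{hgamma}
h\ell_{s+1/8}^{-[\varphi]}+\gamma\ell_j^{-[\varphi]}\le h\ell_s^{-[\varphi]}.\qedhere
\end{equation}
\end{proof}

\subsection{Localization}

Let $\bar\partial_i=\frac12(\tau_i-\tau_i^{-1})$ and fix $z\in Y$. In the quadratic part of a plane observable $F$, substitute
\begin{equation}\label{subst}
\psi(y)\mapsto\psi(z)+(y-z)\cdot\bar\partial\psi(z),\qquad\xi\mapsto0 .
\end{equation}
Call $\cL_0F$ and $\cL_1F$ the parts of the result with no derivative and with one derivative, and put $\cL=\cL_0+\cL_1$. These do not depend on the representation of $F$. If $z=0$ and $F$ is invariant under \eqref{refl}, then so is $\cL F$, which is therefore a combination of
\begin{equation}\label{local}
O_0=\psi_+\psi_-,\qquad O_1=\psi_+\bar\partial_1\psi_+-\psi_-\bar\partial_1\psi_-,\qquad O_2=\psi_+\bar\partial_2\psi_-+\psi_-\bar\partial_2\psi_+ .
\end{equation}
For $z\in\Lambda$ let $D_z=\min(z_2,M+1-z_2)$.

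\begin{lemma}\label{lem:loc}
Let $z\in Y$, $s'\ge s+\frac18$ and $\varrho=\ell_s/\ell_{s'}$.
\begin{enumerate}
\item $\|F^\circ\|_{s'}\le\varrho\|F\|_s$.
\item In the plane, the coefficients of $\cL_iF$ are bounded by $C\ell_s^{1+i}\|F\|_s$, and
\[
\|F^\circ-\cL_0F\|_{s'}\le C\varrho^2\|F\|_s,\qquad\|F^\circ-\cL F\|_{s'}\le C\varrho^3\|F\|_s .
\]
\item On $\mathcal C$, if $z\in\Lambda$ and $s'\le N$, then $\|F^\circ\|^\ed_{s'}\le C\varrho^2e^{-cD_z/\ell_s}\|F\|^\ed_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $s$ to $s'$ multiplies the weight of a term of total dimension $\Delta$ by at most
\begin{equation}\label{gain}
\varrho^\Delta e^{-c|X|/\ell_s}.
\end{equation}
Item 1 follows, since $\Delta\ge1$ for non-constant terms.

For item 2, telescope once or twice along paths in $X$, and use $\partial_i\psi(z)=\bar\partial_i\psi(z)+\frac12\partial_i^2\psi(z-e_i)$. This writes each field as its image under \eqref{subst}, plus fields of dimension $\frac52$ based in $X\cup\{z-e_1,z-e_2\}$. The fields whose dimension has gone up by $n\le2$ have coefficients of total size at most $C|X|^n$. Hence the weight at scale $s$ grows by at most $C(1+|X|/\ell_s)^2$ per field. We do this in the terms of degree $2$ and $4$ only, so that the exponential in \eqref{gain} absorbs the loss. The resulting terms with $\Delta=1$ add up to $\cL_0F$. Those with $\Delta=2$ are the terms of $\cL_1F$ and products of four variables $\psi_\pm(z)$, which vanish. All other non-constant terms have $\Delta\ge3$. This proves item 2.

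For item 3, suppose first that $X$ contains a site $z'$ of row $0$ or $M+1$, so that $|X|\ge D_z$. In the terms with $\Delta=1$, telescope both fields to $z'$. The part that still has $\Delta=1$ is a multiple of $\psi_+(z')\psi_-(z')$, which vanishes by \eqref{bc}. So \eqref{gain} applies with $\Delta\ge2$. If instead $X$ meets every column, then $|X|\ge L\ge c\max(\ell_{s'},D_z)$, and the exponential in \eqref{gain} suffices.
\end{proof}

\subsection{Truncated expectations}

For $j\ge0$, $\E_j$ is the convolution with $g_j$ or $g_j^\Lambda$. We write $\E_j^\Lambda$ for the latter when both occur in one formula.

We add a step $j=-1$, which will turn spins into Grassmann variables. Regard the $\epsilon_x$ as independent variables with $\epsilon_x^2=1$. Given a parameter $Z$ close to $1$, define the linear map
\begin{equation}\label{spinstep}
\E_{-1}\prod_{x\in Y}\epsilon_x=\prod_{x\in Y}(t_{l(x)}+Z\hat E_x),\qquad\hat E_x=(1-t_{l(x)}^2)E_x .
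\end{equation}
The inputs of this step are polynomials in the $\epsilon_x$ lying within a fixed distance $r_0$ of a site $w$, where $r_0$ depends on $V$. Their terms are monomials. The support of such a term is the square of radius $r_0+2$ around $w$, and its weight is the modulus of its coefficient. This defines the norms at scale $-1$, with $\|\bU\|_{-1}=\sup_w\|U_w\|_{w,-1}$.

Let $A_i$ be commuting variables with $A_i^2=0$. The truncated expectation $\E_j^T(F_1;\dots;F_k)$ is the coefficient of $A_1\cdots A_k$ in $\log\E_j\prod_i(1+A_iF_i)$. We write
\[
\E_j^T(F_1;\dots;F_p;\bU^n)=\sum_{w_1,\dots,w_n}\E_j^T(F_1;\dots;F_p;U_{w_1};\dots;U_{w_n}).
\]

\begin{lemma}\label{lem:cum}
Let $j\ge-1$, $p\ge1$, $n\ge0$ and $Y=Y_1\cup\dots\cup Y_p$. Let $\tau(Y)$ be the least size of a connected set of sites containing $Y$. Then
\[
\|\E_j^T(F_1;\dots;F_p;\bU^n)\|_{Y,j+1/2}\le C^{p+n}\,p!\,n!\,e^{-c\tau(Y)/\ell_j}\,\|\bU\|_j^n\prod_{i=1}^p\|F_i\|_{Y_i,j}.
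\]
\end{lemma}

\begin{proof}
Put $k=p+n$ and $\ell=\ell_j$. Choose representations that are optimal up to a factor $2$, and expand into tuples of terms $T_1,\dots,T_k$ with supports $X_i$. Let $\Gamma$ be the graph on $\{1,\dots,k\}$ that joins $i$ to $i'$ when $\operatorname{dist}(X_i,X_{i'})\le\kappa\ell$.

\emph{The cumulant of one tuple.} We follow \cite[Section 9.3]{FMN16}. The expectation of $\prod_{i\in I}T_i$ factorizes over the connected components of $I$ in $\Gamma$. So $\E_j\prod_i(1+A_iT_i)$ is the partition function of a hard-core gas of $\Gamma$-connected sets, and Mayer's formula \cite[Chapter 5]{FV17} gives
\begin{equation}\label{mayer}
\E_j^T(T_1;\dots;T_k)=\sum_\cQ\phi(\Gamma/\cQ)\prod_{I\in\cQ}\E_j\prod_{i\in I}T_i .
\end{equation}
Here $\cQ$ runs over the partitions into $\Gamma$-connected blocks, and $\Gamma/\cQ$ is the graph obtained by contracting the blocks. For a graph $G$, $\phi(G)$ is the sum of $(-1)^{\#\text{edges}}$ over its connected spanning subgraphs. Penrose's inequality \cite{Pen67} bounds $|\phi(G)|$ by the number of spanning trees of $G$.

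Complete a spanning tree of $\Gamma/\cQ$ by a spanning tree in each block. This gives a spanning tree of $\Gamma$ with some marked edges, from which the data can be recovered. Hence $\sum_\cQ|\phi(\Gamma/\cQ)|$ is at most $2^{k-1}$ times the number of spanning trees of $\Gamma$.

If $\Gamma$ is connected, join the $X_i$ by shortest paths along one of its spanning trees. We get a support $X\supset Y$ with $|X|\le\sum_i|X_i|+Ck\ell$. By Lemma \ref{lem:gram} and \eqref{hgamma}, and because $2^{-1/2}+\frac1{20}<\frac45$, each product in \eqref{mayer} is a sum of terms with support $X$ whose total weight at scale $j+\frac12$ is at most
\begin{equation}\label{oneproduct}
C^ke^{-|X|/20\ell}\prod_i\operatorname{wt}(T_i)\,e^{-|X_i|/5\ell},
\end{equation}
where $\operatorname{wt}$ is the weight at scale $j$. For $j=-1$ the same bound is immediate from \eqref{spinstep}, since the $|X_i|$ are bounded. Note that $|X|\ge\tau(Y)$.

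\emph{The sum over tuples.} Fix a tree on $\{1,\dots,k\}$ rooted at $1$, and sum over the tuples whose graph contains it, starting from the leaves. A vertex $i\le p$ contributes at most $2\|F_i\|$. For a vertex $i>p$ whose parent has support $X'$, the support $X_i$ contains $w_i$ and comes within $\kappa\ell$ of $X'$. The connected set $X'$ is covered by $C(1+|X'|/\ell)$ squares of side $\ell$. Therefore
\[
\sum_{w_i,T_i}\operatorname{wt}(T_i)\,e^{-|X_i|/10\ell}\le C\sum_w\|U_w\|_{w,j}\,e^{-\operatorname{dist}(w,X')/10\ell}\le C(1+|X'|/\ell)\|\bU\|_j .
\]
A vertex $i$ with $n_i$ children thus receives a factor at most $(1+|X_i|/\ell)^{n_i}$. Its other factor $e^{-|X_i|/10\ell}$ reduces this to $C^{n_i+1}n_i!$. Finally, the sum of $\prod_in_i!$ over all trees counts the labelled plane trees rooted at $1$, so it is at most $4^k(k-1)!\le8^kp!\,n!$.
\end{proof}

The next lemma is all we need in order to compare the cylinder with the plane.

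\begin{lemma}\label{lem:comp}
Let $-1\le j<N$, and let $Y$ be a site or an edge of $\Lambda$. Let $\bP$ be a translation invariant potential on $\Z^2$, let $U_w=\Pi P_w+B_w$ for $w\in\Lambda$, and put $u=\|\bP\|_j+\|\bB\|^\ed_j$. Then, for $F$ on $\Z^2$, $G$ on $\mathcal C$ and $n\ge0$,
\[
\big\|\E_j^{\Lambda,T}(\Pi F+G;\bU^n)-\Pi\,\E_j^T(F;\bP^n)\big\|^\ed_{Y,j+1/2}\le C^{n+1}n!\,u^n\big(\|F\|_{Y,j}+\|G\|^\ed_{Y,j}\big).
\]
\end{lemma}

\begin{proof}
Expand both expectations into tuples with connected graph, using translates of a single representation for the $P_w$. Let $\hat X$ be the $\kappa\ell_j$-neighborhood of the union of the supports; it is connected. Call the tuple \emph{regular} if $\hat X$, or its projection to $\mathcal C$, is not of edge type.

A regular tuple contains no term of $G$ or $\bB$, and its $\hat X$ lies in $\Lambda$ and misses a column. Projection is therefore a bijection from regular tuples on $\Z^2$ to regular tuples on $\mathcal C$. For $j\ge0$ it preserves all covariances between their fields, by items 2 and 4 of Proposition \ref{prop:slices}. For $j=-1$ it commutes with \eqref{spinstep}. So the regular tuples cancel.

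For any other tuple, adding at most $C\ell_j$ sites to the support $X$ in \eqref{oneproduct} makes it, or its projection, of edge type. This costs a constant factor, and the rest of the proof of Lemma \ref{lem:cum} is unchanged.
\end{proof}

\section{Grassmann representation and flow equations}\label{sec:flow}

For an even set $X$, let $\hat\sigma_X$ be the average of $\prod_{x\in Y}\epsilon_x$ over all edge sets $Y$ that lie in the smallest rectangle containing $X$ and have $X$ as their set of vertices of odd degree. On spin configurations, $\hat\sigma_X=\prod_{z\in X}\sigma_z$. With $J_l^*=\operatorname{artanh}t_l$, define on $\Z^2$
\[
W_w=\tfrac12\sum_{x\ni w}(\beta J_{l(x)}-J^*_{l(x)})\,\epsilon_x+\beta\lambda\sum_{X\ni w}\frac{V(X)}{|X|}\,\hat\sigma_X .
\]
This family is covariant under translations and reflections. For $w\in\Lambda$, obtain $W_w^\Lambda$ from $\Pi W_w$ by deleting the monomials that contain an edge outside $\fB_\Lambda$. The deleted monomials have supports of edge type, and up to a constant
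\[
-\beta H_\Lambda=\sum_xJ^*_{l(x)}\epsilon_x+\sum_{w\in\Lambda}W^\Lambda_w .
\]

The linear substitution $\epsilon\mapsto E$ in \eqref{classical} sends $1+t\epsilon$ to $e^{tE}$. It sends $(1+t\epsilon)\epsilon=t+\epsilon$ to $t+E=e^{tE}(t+(1-t^2)E)$. After rescaling $\Phi$ by $\sqrt Z$, we get for every polynomial $\mathcal F$
\begin{equation}\label{rep}
\sum_\sigma e^{\sum_xJ^*_{l(x)}\epsilon_x}\mathcal F(\epsilon)\propto\int\mathcal D\Phi\,e^S\,e^{(Z-1)S}\,\E_{-1}\mathcal F ,
\end{equation}
with a non-zero factor independent of $\mathcal F$. We apply this to $\mathcal F=\exp(\sum_wW^\Lambda_w+\sum_iA_i\epsilon_{x_i})$. By item 1 of Proposition \ref{prop:slices}, the normalized integral against $e^S$ is the constant term of $\E_N\cdots\E_0$ applied to the integrand.

We keep the integrand in the form $\exp(\sum_zU_{j,z}+\sum_IF_{j,I}\prod_{i\in I}A_i)$, with $\emptyset\ne I\subset\{1,\dots,m\}$. At the start $\bU_{-1}=\bW^\Lambda$, $F_{-1,\{i\}}=\epsilon_{x_i}$, and $F_{-1,I}=0$ for $|I|\ge2$. The cumulant expansion gives, for $j\ge-1$,
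\begin{align}
U_{j+1,z}&=\Big[\mathbf 1_{j=-1}(Z-1)S_z+\sum_{n\ge0}\frac1{(n+1)!}\,\E_j^T(U_{j,z};\bU_j^n)\Big]^\circ,\label{flowU}\\
F_{j+1,I}&=\sum_{\cQ\text{ partition of }I}\ \sum_{n\ge0}\frac1{n!}\,\E_j^T\big((F_{j,I'})_{I'\in\cQ};\bU_j^n\big).\label{flowF}
\end{align}
By Lemma \ref{lem:cum}, these series converge geometrically when $\|\bU_j\|_j$ is smaller than a fixed $\varepsilon_0>0$. They are then a true logarithm of the convolution, since everything lies in the finite-dimensional algebra of the variables in $\Lambda$ and the $A_i$. The constants dropped in \eqref{flowU} only change the normalization. Consequently, if $\|\bU_j\|_j\le\varepsilon_0$ for $-1\le j\le N$,
\begin{equation}\label{answer}
\langle\epsilon_{x_1};\cdots;\epsilon_{x_m}\rangle_{\lambda,\beta;\Lambda}=\text{constant term of }F_{N+1,\{1,\dots,m\}} .
\end{equation}

Three elementary facts will be used repeatedly. First, let $\E_{(k,j)}$ be the convolution with the sum of the covariances of index strictly between $k$ and $j$. If $F_0=f_{-1}$ and $F_{k+1}=\E_kF_k+f_k$, then
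\begin{equation}\label{duhamel}
F_j=\sum_{k=-1}^{j-1}\E_{(k,j)}f_k ,
\end{equation}
and the same holds modulo constants. We will always bound $f_k$ at scale $k+\frac12$. Then \eqref{conv} bounds its convolution at scale $k+\frac58$, and Lemma \ref{lem:loc} takes it from there to scale $j-\frac18$ or $j$. Second, Gr\"onwall's inequality: if $a_j\le A+\sum_{k<j}\varepsilon_ka_k$ with non-negative terms, then $a_j\le A\exp\sum_{k<j}\varepsilon_k$. Third, for $\nu,D>0$,
\begin{equation}\label{dyadic}
\sum_k\ell_k^{-\nu}e^{-cD/\ell_k}\le C_\nu D^{-\nu}.
\end{equation}

\section{The flow in the full plane}\label{sec:plane}

\subsection{Choice of the counterterms}

Equation \eqref{flowU} also makes sense on $\Z^2$, starting from $\bW$. Its solution $\bP_j$ consists of the translates of one reflection invariant observable $P_j=P_{j,0}$, and $\|\bP_j\|_j=\ell_j^2\|P_j\|_{0,j}$ for $j\ge0$.

\begin{proposition}\label{prop:tune}
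There are functions $(\beta,t_1,Z)=(\beta_c(\lambda),t_1^*(\lambda),Z(\lambda))$, holomorphic near $0$, real for real $\lambda$, and equal to $(\beta^0,t_1^0,1)$ at $0$, for which the $P_j$ are holomorphic in $\lambda$ and
\[
\|P_j\|_{0,j}\le C|\lambda|\,\ell_j^{-3}\qquad(j\ge0).
\]
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the Banach space of sequences $P=(P_j)_{j\ge0}$ of reflection invariant observables without constant term, with norm $\|P\|=\sup_j\ell_j^3\|P_j\|_{0,j}$. Let $f_{-1}$ be the right side of \eqref{flowU} for $j=-1$ and $z=0$. It depends on $(\lambda,\beta,t_1,Z)$ only, and vanishes at $(0,\beta^0,t_1^0,1)$. For small $P\in\mathcal X$ put
\[
f_k=\sum_{n\ge1}\frac1{(n+1)!}\E_k^T(P_k;\bP_k^n)\quad(k\ge0),\qquad\tilde f_k=(\E_{(k,\infty)}f_k)^\circ\quad(k\ge-1).
\]
With $\eta=\|f_{-1}\|_{-1/2}+\|P\|^2$, Lemmas \ref{lem:gram} and \ref{lem:cum} give $\|\tilde f_k\|_{k+5/8}\le C\eta\ell_k^{-4}$. Let $\E_{\ge j}^{-1}$ be the convolution with $-\sum_{i\ge j}g_i$, and consider the equations
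\begin{align}
P_j&=\Big(\E_{\ge j}^{-1}\Big[\sum_{k<j}(1-\cL)\tilde f_k-\sum_{k\ge j}\cL\tilde f_k\Big]\Big)^\circ\qquad(j\ge0),\label{perron}\\
0&=\sum_{k\ge-1}\cL\tilde f_k .\label{tune}
\end{align}
If both hold, the bracket equals $\sum_{k<j}\tilde f_k$. Then $P_j=\sum_{k<j}(\E_{(k,j)}f_k)^\circ$, which is the flow \eqref{flowU}.

By item 2 of Lemma \ref{lem:loc}, the norm of the bracket at scale $j-\frac18$ is at most
\[
C\eta\sum_{k<j}(\ell_k/\ell_j)^3\ell_k^{-4}+C\eta\sum_{k\ge j}\big(\ell_j^{-1}\ell_k^{-3}+\ell_j^{-2}\ell_k^{-2}\big)\le C\eta\,\ell_j^{-3}.
\]
By \eqref{conv}, the right side of \eqref{perron} lies in $\mathcal X$ and has norm at most $C\eta$. The right side of \eqref{tune} lies in the span of \eqref{local} and is also $O(\eta)$. Both are holomorphic in $(P,\lambda,\beta,t_1,Z)$ near $(0,0,\beta^0,t_1^0,1)$, because each component is a uniformly convergent series of holomorphic terms and the bounds are uniform in $j$. At this point both vanish, and so do their derivatives in $P$. To apply the implicit function theorem, it remains to show that the derivative of \eqref{tune} in $(\beta,t_1,Z)$ is invertible.

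Put $\mathcal E_l=\frac12\sum_{x\ni0,\,l(x)=l}E_x$. To first order at $\lambda=0$,
\[
f_{-1}=(Z-1)S_0+\sum_{l=1,2}(\beta J_l-J_l^*)(1-t_l^2)\,\mathcal E_l .
\]
This is quadratic, so convolutions change it only by a constant. The map $(\beta,t_1)\mapsto(\beta J_l-J_l^*)_{l=1,2}$ has non-zero Jacobian, because $J_1^*$ increases with $t_1$ and $J_2^*$ decreases. Inserting \eqref{subst} into \eqref{change} gives, with $q_0=(1+t_1)^2$,
\begin{equation}\label{jac}
\begin{pmatrix}\cL\mathcal E_1\\\cL\mathcal E_2\\\cL S_0\end{pmatrix}
=\begin{pmatrix}2q_0&1-t_1^2&0\\q_0^2&0&q_0^2/2\\0&q_0t_1&q_0^2t_2/2\end{pmatrix}\begin{pmatrix}O_0\\O_1\\O_2\end{pmatrix}.
\end{equation}
The determinant is $-\frac12q_0^4(1+t_1^2)\ne0$. So there is a unique local solution, holomorphic in $\lambda$, and $\|P\|\le C|\lambda|$. The equations commute with complex conjugation, so uniqueness gives reality.
\end{proof}

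From now on $\beta,t_1,Z$ have these values. In particular $|Z-1|+\|\bW\|_{-1}\le C|\lambda|$.

\subsection{Renormalization of the energy observable}

Fix an edge $x=\{z,z+e_l\}$, and let $F_j^\infty$ be the non-constant part of the solution of \eqref{flowF} in the plane, with the single insertion $\epsilon_x$. Norms are taken with $Y=x$.

\begin{proposition}\label{prop:Z}
There are functions $Z_l(\lambda)$, holomorphic near $0$ with $Z_l(0)=1$, such that
\[
\|F_j^\infty-Z_l\hat E_x\|_j\le C|\lambda|(j+1)\ell_j^{-2}\qquad(j\ge0).
\]
\end{proposition}

\begin{proof}
Put $f_{-1}=F_0^\infty-\hat E_x$ and $f_k=\sum_{n\ge1}\frac1{n!}\E_k^T(F_k^\infty;\bP_k^n)$. Lemma \ref{lem:cum} gives $\|f_{-1}\|_{-1/2}\le C|\lambda|$ and $\|f_k\|_{k+1/2}\le C|\lambda|\ell_k^{-1}\|F_k^\infty\|_k$. By \eqref{duhamel}, $F_j^\infty=\hat E_x+\sum_{k<j}(\E_{(k,j)}f_k)^\circ$. Item 1 of Lemma \ref{lem:loc} and Gr\"onwall's inequality give $\ell_j\|F_j^\infty\|_j\le C$. Hence $\tilde f_k=(\E_{(k,\infty)}f_k)^\circ$ satisfies $\|\tilde f_k\|_{k+5/8}\le C|\lambda|\ell_k^{-2}$.

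By the first column of \eqref{jac}, $\cL_0\hat E_x$ is a non-zero multiple of $\psi_+(z)\psi_-(z)$. So we can define $c_k$ by $\cL_0\tilde f_k=c_k\cL_0\hat E_x$, and $|c_k|\le C|\lambda|\ell_k^{-1}$. Set $Z_l=1+\sum_{k\ge-1}c_k$, which is holomorphic and independent of $z$. Then
\[
F_j^\infty-Z_l\hat E_x=\Big(\E_{\ge j}^{-1}\Big[\sum_{k<j}(\tilde f_k-c_k\hat E_x)-\sum_{k\ge j}c_k\hat E_x\Big]\Big)^\circ .
\]
Each term of the first sum is annihilated by $\cL_0$. By item 2 of Lemma \ref{lem:loc}, its norm at scale $j-\frac18$ is at most $C|\lambda|\ell_j^{-2}$. The whole second sum obeys the same bound.
\end{proof}

\section{The flow in the cylinder}\label{sec:cyl}

In this section $\lambda$ is real, small and non-zero.

\subsection{The edge terms}

\begin{proposition}\label{prop:edge}
For $0\le j\le N$ and $1\le i\le m$,
\[
\|\bU_j\|_j\le C|\lambda|(j+1)\ell_j^{-1},\qquad
\|F^\circ_{j,\{i\}}-Z_{l(x_i)}\hat E_{x_i}\|_{x_i,j}\le C|\lambda|(j+1)^2\ell_j^{-2}.
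\]
\end{proposition}

\begin{proof}
Put $B_{j,z}=U_{j,z}-\Pi P_{j,z}$ and $u_j=\|\bP_j\|_j+\|\bB_j\|_j^\ed$. We bound $u_j$ by induction, assuming that $u_k\le\varepsilon_1(k+1)\ell_k^{-1}$ for $0\le k<j$, with $\varepsilon_1$ a small constant.

Subtract the two versions of \eqref{flowU}. We get $B_{0,z}=f_{-1}$ and $B_{k+1,z}=(\E_k^\Lambda B_{k,z})^\circ+f_k$, where
\[
\|f_{-1}\|^\ed_{z,-1/2}\le C|\lambda|,\qquad\|f_k\|^\ed_{z,k+1/2}\le C|\lambda|\ell_k^{-3}+Cu_k\|B_{k,z}\|^\ed_{z,k}.
\]
These bounds follow from Proposition \ref{prop:tune} and Lemma \ref{lem:comp}; for $k\ge0$ the lemma is used with $G=0$ if $n=0$, and with $G=B_{k,z}$ if $n\ge1$. By \eqref{duhamel} and item 3 of Lemma \ref{lem:loc},
\[
\ell_j^2\|B_{j,z}\|^\ed_{z,j}\le C|\lambda|\sum_{k=-1}^{j-1}\ell_k^{-1}e^{-cD_z/\ell_k}+C\sum_{k=0}^{j-1}u_k\,\ell_k^2\|B_{k,z}\|^\ed_{z,k}.
\]
Now \eqref{dyadic} and Gr\"onwall's inequality give $\ell_j^2\|B_{j,z}\|^\ed_{z,j}\le C|\lambda|/D_z$. The sum of $1/D_z$ over a square of side $\ell_j$ is at most $C(j+1)\ell_j$. Hence $u_j\le C|\lambda|(j+1)\ell_j^{-1}$. For small $\lambda$ this closes the induction and proves the first bound.

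Next let $x=x_i$ and $G_j=F^\circ_{j,\{i\}}-\Pi F_j^\infty$. In the same way $G_0=f_{-1}$ and $G_{k+1}=(\E_k^\Lambda G_k)^\circ+f_k$, with $\|f_{-1}\|^\ed_{-1/2}\le C|\lambda|$; at step $-1$ the terms with $n=0$ cancel exactly. For $k\ge0$, the contribution of $n=0$ to $f_k$ is the non-constant part of $(\E_k^\Lambda\Pi-\Pi\E_k)F_k^\infty$. It does not change if we subtract the quadratic observable $Z_{l(x)}\hat E_x$ from $F_k^\infty$. So Lemma \ref{lem:comp} and Proposition \ref{prop:Z} give
\[
\|f_k\|^\ed_{k+1/2}\le C\|F_k^\infty-Z_{l(x)}\hat E_x\|_k+Cu_k\big(\|F_k^\infty\|_k+\|G_k\|_k^\ed\big)\le C|\lambda|(k+1)\ell_k^{-2}+Cu_k\|G_k\|_k^\ed .
\]
As before, $\ell_j^2\|G_j\|_j^\ed\le C|\lambda|(j+1)^2$. With Proposition \ref{prop:Z}, this proves the second bound.
\end{proof}

We now fix $\lambda_0$ so that all the preceding results hold and $\|\bU_j\|_j\le\varepsilon_0$. No further smallness is needed, so $\lambda_0$ does not depend on $\theta$.

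\subsection{The correlation functions: proof of Theorem \ref{thm:main}}

Fix $\theta\in(0,1)$; constants may now depend on it. Let $F^*_{j,I}$ solve \eqref{flowF} for the reference model, with the same $t_1$, with $Z=1$ and $\bU_j=0$, and with initial data $Z_{l(x_i)}\epsilon_{x_i}$. By \eqref{answer}, $R_\Lambda(\boldsymbol x)$ is the constant term of $F_{N+1,I}-F^*_{N+1,I}$ for $I=\{1,\dots,m\}$.

We estimate the two flows and their difference together. For a pair $(F,F^*)$ indexed by $I$, put
\[
\pn F_s=\|F\|_s+\|F^*\|_s+\frac{d^\theta}{|\lambda|}\|F-F^*\|_s ,
\]
where $Y$ is the set of endpoints of the edges $x_i$, $i\in I$. Let $\delta_I$ be the tree distance of these edges. Then $\tau(Y)\ge\delta_I/2$, since $k$ sites span at most $2k$ edges. Also $\delta_I\ge|I|d/2$ if $|I|\ge2$, since the open balls of radius $d/2$ around the midpoints are disjoint.

Put $y_k=d/\ell_k$. We show by induction on $n=|I|$ that, for $0\le j\le N$,
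\begin{equation}\label{induct}
\ell_j\pn{F^\circ_{j,I}}_j\le a_n\,d^{1-n}(1+y_j),
\end{equation}
with constants $a_n$ defined below. For $n=1$ this follows from Proposition \ref{prop:edge}, with some $a_1\ge1$, because the non-constant part of $F^*_{j,\{i\}}$ is $Z_{l(x_i)}\hat E_{x_i}$.

Let $n\ge2$. Put $f_{-1}=F_{0,I}$ and $f_k=F_{k+1,I}-\E_kF_{k,I}$, and define $f_k^*$ in the same way. For $k\ge0$, $f_k$ is a sum of truncated expectations with at least two arguments, so it does not depend on their constant terms. The contributions containing $\bU_k$ occur only in the first flow, and $d^\theta\|\bU_k\|_k/|\lambda|\le Cy_k^\theta$ by Proposition \ref{prop:edge}. The other contributions are the same multilinear expressions in both flows, and we telescope their difference. Lemma \ref{lem:cum} gives
\[
\pn{f_k}_{k+1/2}\le e^{-c\delta_I/\ell_k}\Big[Cy_k^\theta\pn{F^\circ_{k,I}}_k+(1+y_k)\sum_{\cQ:\,p\ge2}C^pp!\prod_{I'\in\cQ}\pn{F^\circ_{k,I'}}_k\Big],
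\]
where $p$ is the number of blocks of the partition $\cQ$ of $I$.

By \eqref{induct}, the last product is at most $d^{-n}y_k^p(1+y_k)^p\prod_{I'}a_{|I'|}$. Since $\delta_I/\ell_k\ge py_k/2$, half of the exponential bounds $y_k^{p-2}(1+y_k)^{p+1}$ by $C^p$. Therefore
\begin{equation}\label{fk}
\pn{f_k}_{k+1/2}\le e^{-c\delta_I/\ell_k}\Big[Cy_k^\theta\pn{F^\circ_{k,I}}_k+b_n\,d^{2-n}\ell_k^{-2}\Big],\qquad b_n=\sum_{\cQ:\,p\ge2}C^pp!\prod_{I'\in\cQ}a_{|I'|}.
\end{equation}
This also holds for $k=-1$, without the first term. Indeed, $\E_{-1}$ factorizes over distinct edges, so $f^*_{-1}=0$ and every contribution to $f_{-1}$ contains $\bW^\Lambda$. Lemma \ref{lem:cum} then gives
\[
\pn{f_{-1}}_{-1/2}\le C^nn!\,d^\theta e^{-c\delta_I}\le C'^nn!\,d^{2-n}e^{-c\delta_I/2},
\]
and $C'^nn!$ is covered by the partition into singletons in $b_n$.

By \eqref{duhamel} and item 1 of Lemma \ref{lem:loc}, $\ell_j\pn{F^\circ_{j,I}}_j\le C\sum_{k<j}\ell_k\pn{f_k}_{k+1/2}$. By \eqref{dyadic}, $\sum_ky_k^\theta e^{-c\delta_I/\ell_k}\le C$ and $\sum_k\ell_k^{-1}e^{-c\delta_I/\ell_k}\le C/\delta_I$. So \eqref{fk} and Gr\"onwall's inequality give
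\begin{equation}\label{sharp}
\ell_j\pn{F^\circ_{j,I}}_j\le Cb_n\,d^{2-n}/\delta_I .
\end{equation}
As $\delta_I\ge d$, this proves \eqref{induct} with $a_n=Cb_n$, where $C$ does not depend on $n$.

The formal series $a(s)=\sum_{n\ge1}a_ns^n/n!$ is the unique solution without constant term of
\[
a=a_1s+C\sum_{p\ge2}(Ca)^p .
\]
By the implicit function theorem it converges near $0$. Hence $b_n\le C^nn!$.

Finally take $I=\{1,\dots,m\}$, and insert \eqref{sharp} into \eqref{fk}. A constant term is bounded by any of our norms. So \eqref{duhamel}, \eqref{conv}, \eqref{dyadic} and $d\le\delta$ give
\[
\frac{d^\theta}{|\lambda|}|R_\Lambda(\boldsymbol x)|\le\sum_{k=-1}^N\pn{f_k}_{k+1/2}\le Cb_m\,d^{2-m}\sum_ke^{-c\delta/\ell_k}\Big(\frac{y_k^\theta}{\ell_k\delta}+\frac1{\ell_k^2}\Big)\le C^mm!\,\frac{d^{2-m}}{\delta^2}.
\]
This is \eqref{remainder}.\qed

\appendix
\section{Proof of Proposition \ref{prop:slices}}\label{app}

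We use the following standard estimate, in which $|k|$ is the distance from $0$ on the torus of dimension $D\in\{1,2\}$. Let $\omega>-D$ and $n\ge0$, and let $\hat f$ be smooth away from $0$. Then
\begin{equation}\label{symbol}
|\partial_k^\nu\hat f(k)|\le C_\nu|k|^{\omega-|\nu|}e^{-cn|k|}\ \text{ for all }\nu\quad\Longrightarrow\quad|f(z)|\le C(1+|z|+n)^{-D-\omega}.
\end{equation}
To see this, use a smooth dyadic partition of unity. By integration by parts, the piece with $|k|\asymp2^{-i}$ contributes at most $C_A2^{-i(D+\omega)}(1+2^{-i}(|z|+n))^{-A}$, for any $A$.

Fix a smooth function $\chi$ on $\mathbb R^2$, even in each coordinate, equal to $1$ for $|z|_\infty\le\frac12$ and to $0$ for $|z|_\infty\ge1$. Put $\chi_0=\chi$ and $\chi_j(z)=\chi(z/\ell_j)-\chi(z/\ell_{j-1})$ for $j\ge1$.

\paragraph{The massive variables.}
By \eqref{action}, $\xi$ and $\psi$ are uncorrelated. In the plane, the covariance of $\xi$ consists of the kernels of $p^{-1}$ and $\bar p^{-1}$, up to signs, and decays exponentially. On the cylinder it is the antiperiodization of this kernel, which we use on all rows. We define $g_j$ by multiplying the plane kernel by $\chi_j$. We define $g_j^\Lambda$ by antiperiodizing $g_j$ for $j<N$, and $g_N^\Lambda$ by subtraction. All claims are then clear, and we turn to $\psi$.

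\paragraph{The plane.}
Let $\tau_i$ act as $e^{ik_i}$, and put $\hat q=1+t_1^2+2t_1\cos k_1$, $b=t_2\hat q$ and $s=2t_1\sin k_1$. Then $a-b=2t_1t_2(1-\cos k_1)$, and $\mathcal A^2=-\mathcal D$, where $\mathcal D$ is the scalar symbol
\[
\mathcal D=s^2+(a-b)^2+2ab(1-\cos k_2).
\]
We have $|\mathcal D|\ge c|k|^2$. This persists for complex $t_1$ near $t_1^0$, since $\partial_{t_1}\mathcal D=O(|k|^2)$. The plane propagator is $g=\mathcal A/(\hat q\mathcal D)$, and $\mathcal A=O(|k|)$. So \eqref{symbol} gives $|\partial^rg(z)|\le C_r(1+|z|)^{-1-|r|}$. The kernels $g_j=\chi_jg$ satisfy items 2 and 5.

\paragraph{The propagator of the cylinder.}
Fix $k=k_1\in(0,2\pi)$, and let $\zeta\in(0,1)$ solve $ab(\zeta+\zeta^{-1})=a^2+b^2+s^2$. Equivalently,
\[
ab\,(\zeta^{-1/2}-\zeta^{1/2})^2=16t_1^2\sin^2\tfrac k2\,\big(\cos^2\tfrac k2+t_2^2\sin^2\tfrac k2\big).
\]
Hence $-\log\zeta$ is smooth on the closed interval $[0,2\pi]$, positive inside, and has simple zeros at the ends. The same is true of $a-b\zeta$ and $\zeta^{-1}-\zeta$. It follows that
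\[
\rho=\frac{is}{a-b\zeta},\qquad\mu=\frac{is}{\hat q\,ab\,(\zeta^{-1}-\zeta)}
\]
are smooth on $[0,2\pi]$. They are purely imaginary, and odd under $k\mapsto2\pi-k$.

In the vertical variable $y$, the kernel of $\mathcal D^{-1}$ is $\zeta^{|y|}/(ab(\zeta^{-1}-\zeta))$. Using $a-b/\zeta=is\rho$, we find
\begin{equation}\label{partial}
g_{++}(k;y)=-g_{--}(k;y)=\mu\zeta^{|y|},\qquad g_{-+}(k;y)=-g_{+-}(k;-y)=\mu\rho\zeta^y\quad(y\ge1).
\end{equation}
The vectors
\[
u(y)=\zeta^y\binom1\rho,\qquad v(y)=\zeta^{M+1-y}\binom\rho1
\]
solve $\mathcal Au=\mathcal Av=0$. Let $\bar u,\bar v$ be the same vectors with $-\rho$ in place of $\rho$, and put $\varsigma=\rho\zeta^{M+1}$. Since $\varsigma$ is imaginary, $1-\varsigma^2\ge1$.

Let the component $+$ range over rows $0,\dots,M$, and the component $-$ over rows $1,\dots,M+1$. On this domain define
\begin{equation}\label{cylprop}
g^\Lambda(k;y,y')=g(k;y-y')-\frac\mu{1-\varsigma^2}\Big[(u-\varsigma v)(y)\,\bar u(y')^T-(v-\varsigma u)(y)\,\bar v(y')^T\Big].
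\end{equation}
By \eqref{partial}, $g_{+,\cdot}(k;-y')=\mu\bar u(y')^T$ and $g_{-,\cdot}(k;M+1-y')=-\mu\bar v(y')^T$. So \eqref{cylprop} satisfies \eqref{bc} in its first argument. It is antisymmetric, and it differs from $g$ by solutions of the homogeneous equation. It therefore inverts $-q\mathcal A$ on rows $1,\dots,M$. The covariance of the cylinder is obtained by averaging $e^{ik(z_1-z_1')}g^\Lambda(k;z_2,z_2')$ over the $L$ antiperiodic momenta $k\in\frac\pi L(2\Z+1)$.

\paragraph{Cutting into scales.}
Write \eqref{cylprop} as $g-\mu u\bar u^T+\mu v\bar v^T$ plus a remainder containing a factor $\varsigma$. We have $|\varsigma|\le Ce^{-c|k|M}$, and each discrete derivative brings a factor $O(|k|)$. So the derivatives of order $n$ of the remainder are bounded in position space by
\[
CL^{-1}\sum_k|k|^ne^{-c|k|M}\le CL^{-1-n}.
\]
The first three symbols are piecewise smooth, so their Fourier series converge at the allowed momenta. By Poisson summation, their contribution is the antiperiodization in $z_1$ of
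\begin{equation}\label{images}
g(z_1-z_1',z_2-z_2')+g^\downarrow(z_1-z_1',z_2+z_2')+g^\uparrow(z_1-z_1',2M+2-z_2-z_2').
\end{equation}
Here $g^\downarrow(\cdot,n)$ and $g^\uparrow(\cdot,n)$, for $n\ge0$, have Fourier transforms equal to $\zeta^n$ times a matrix that is smooth on $[0,2\pi]$. By \eqref{symbol} they obey the same derivative bounds as $g$.

For $j<N$, define $g_j^\Lambda$ by multiplying each of the three terms of \eqref{images} by $\chi_j$ of its own argument, and antiperiodizing. The result is antisymmetric, and satisfies item 4 and, on our domain, item 2. For the component $+$ on row $0$, the first two terms cancel and carry equal cutoffs, while the third is cut off. Row $M+1$ is analogous, so item 3 holds.

Define $g_N^\Lambda$ by item 1; it inherits item 3. It consists of the remainder, already bounded, and of antiperiodizations of functions $f$ with $|\partial^rf(w)|\le C_r(\ell_N+|w|)^{-1-|r|}$. Pairing consecutive terms of these alternating sums gains one derivative and a factor $L$. The derivatives of order $n$ of the sums are therefore $O(L^{-1-n})$, which is item 2 because $\ell_N\asymp L\asymp M$.

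\paragraph{Extension to all rows.}
Let $f$ be given for $y\ge y_0$, with $|\partial^nf|\le\ell_j^{-n}$ for $n\le3$. Continue it to $y<y_0$ by Newton's polynomial $\sum_{n\le3}\binom{y-y_0}n\partial^nf(y_0)$, which agrees with $f$ at $y_0,\dots,y_0+3$. Then multiply by a cutoff, smooth on scale $\ell_j$, that equals $1$ for $y\ge y_0$ and $0$ for $y\le y_0-\ell_j$. By Leibniz's rule, the extension obeys the same bounds up to a constant.

This operation is linear and commutes with derivatives in the other coordinates. Apply it to $g_j^\Lambda$ at both ends of the domain and in both arguments. It preserves antisymmetry and items 1, 3 and 4, and it increases the range by $O(\ell_j)$. Hence item 2 holds on all of $\mathcal C$.\qed

\begin{thebibliography}{AGG22}
\bibitem[AGG22]{AGG22} G. Antinucci, A. Giuliani, R. L. Greenblatt, Non-integrable Ising models in cylindrical geometry: Grassmann representation and infinite volume limit, \emph{Ann. Henri Poincar\'e} 23 (2022), 1061--1139; arXiv:2104.09328.
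\bibitem[AGG23]{AGG23} G. Antinucci, A. Giuliani, R. L. Greenblatt, Energy correlations of non-integrable Ising models: the scaling limit in the cylinder, \emph{Comm. Math. Phys.} 397 (2023); arXiv:2006.04458.
\bibitem[BBS19]{BBS19} R. Bauerschmidt, D. C. Brydges, G. Slade, \emph{Introduction to a renormalisation group method}, Springer, 2019.
\bibitem[BCH21]{BCH21} R. Bauerschmidt, N. Crawford, T. Helmuth, Percolation transition for random forests in $d\ge3$, arXiv:2107.01878.
\bibitem[BdT11]{BdT11} C. Boutillier, B. de Tili\`ere, The critical $Z$-invariant Ising model via dimers: locality property, \emph{Comm. Math. Phys.} 301 (2011).
\bibitem[BGM04]{BGM04} D. C. Brydges, G. Guadagni, P. K. Mitter, Finite range decomposition of Gaussian processes, \emph{J. Stat. Phys.} 115 (2004).
\bibitem[CGG24]{CGG24} G. Cava, A. Giuliani, R. L. Greenblatt, The scaling limit of boundary spin correlations in non-integrable Ising models, arXiv:2408.12923.
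\bibitem[CS12]{CS12} D. Chelkak, S. Smirnov, Universality in the 2D Ising model and conformal invariance of fermionic observables, \emph{Invent. Math.} 189 (2012).
\bibitem[FMN16]{FMN16} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016; arXiv:1304.2934.
\bibitem[FV17]{FV17} S. Friedli, Y. Velenik, \emph{Statistical mechanics of lattice systems}, Cambridge University Press, 2017.
\bibitem[GGM12]{GGM12} A. Giuliani, R. L. Greenblatt, V. Mastropietro, The scaling limit of the energy correlations in non-integrable Ising models, \emph{J. Math. Phys.} 53 (2012); arXiv:1204.4040.
\bibitem[GK85]{GK85} K. Gaw\k{e}dzki, A. Kupiainen, Gross--Neveu model through convergent perturbation expansions, \emph{Comm. Math. Phys.} 102 (1985).
\bibitem[GMR21]{GMR21} A. Giuliani, V. Mastropietro, S. Rychkov, Gentle introduction to rigorous Renormalization Group: a worked fermionic example, \emph{JHEP} (2021); arXiv:2008.04361.
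\bibitem[MW73]{MW73} B. M. McCoy, T. T. Wu, \emph{The two-dimensional Ising model}, Harvard University Press, 1973.
\bibitem[OAI26]{OAI26} OpenAI, Conformal universality of bulk Ising correlations under weak interactions, preprint, September 2026, \url{https://github.com/openai/math}.
\bibitem[Pen67]{Pen67} O. Penrose, Convergence of fugacity expansions for classical systems, in \emph{Statistical mechanics: foundations and applications}, Benjamin, 1967.
\bibitem[Sal98]{Sal98} M. Salmhofer, Continuous renormalization for fermions and Fermi liquid theory, \emph{Comm. Math. Phys.} 194 (1998).
\bibitem[Sam80]{Sam80} S. Samuel, The use of anticommuting variable integrals in statistical mechanics. I, \emph{J. Math. Phys.} 21 (1980).
\bibitem[Spe00]{Spe00} T. Spencer, A mathematical approach to universality in two dimensions, \emph{Physica A} 279 (2000); H. Pinson, T. Spencer, Universality and the two-dimensional Ising model, unpublished.
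\end{thebibliography}
\end{document}
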